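\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[The Ant Mill Phenomenon: A Short Proof]{The Ant Mill Phenomenon:\\ A Short Proof of Localisation on Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ant random walk, reinforcement, localisation, zero-one law}
\subjclass[2020]{60K35, 60J10}

\begin{abstract}
The \textit{Ant RW} chooses each step with a weight that is exponential in the net number of earlier crossings of the corresponding directed edge. Erhard, Franco and Reis proved that, on finite connected graphs other than trees and on $\bb Z^d$ with $d\geq 2$, it almost surely ends up running around a single circuit. We give a short, self-contained proof of their theorem for every strength of reinforcement. The original proof steers the walk into a trap from an arbitrary environment. We observe that no steering is needed: the range or the crossing numbers must be unbounded, and in either case the walk finds itself in a trap of bounded size infinitely often.
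\end{abstract}

\maketitle

\section{Introduction}

Army ants that lose their trail may start following each other in a closed loop, known as an ant mill \cite{Delsuc}. Erhard, Franco and Reis \cite{EFR} modelled this by the \textit{Ant RW}, a walk for which crossing an edge makes the same crossing more likely and the opposite crossing less likely. Their main theorem says that a mill forms almost surely on every finite connected graph which has a circuit, and on $\bb Z^d$ for $d\geq 2$. The purpose of this note is to simplify its proof.

Localisation is a central theme in the study of reinforced walks; see the survey \cite{Pemantle}. Strongly edge reinforced walks localise on one edge \cite{CT,LT}, and vertex reinforced walks which are forbidden to backtrack can localise on larger sets \cite{LGR}. In those models the counts that drive the walk never decrease, whereas the Ant RW can undo its own reinforcement.

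We know of two earlier approaches to the Ant RW. In \cite{EFR} the probability of being trapped on a finite graph is bounded from below uniformly in the environment. For this the walk is steered along an auxiliary path, defined in four cases and estimated in three, and the attempt is restarted after each failure. On $\bb Z^d$ the walk is first shown to be bounded and is then coupled with the walks on all finite balls. Later, Erhard and Reis \cite{ER} treated several walkers and more general weights on finite graphs, by a longer argument that compares the model with urn processes through a Radon--Nikodym derivative.

Our proof lets the walk find its traps by itself. The new step is to make use of the fact that every move can be undone. Because of it, the position and the environment together form an irreducible Markov chain, which has infinitely many states when the graph is not a tree. A walk with finite range therefore builds up unbounded crossing numbers, and this supplies infinitely many times at which a trap can be read off from the current environment. The steering with its case analysis, the restarts and the coupling are then all unnecessary.

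Several ingredients are taken from \cite{EFR}, and are proved again here: following edges of maximal crossing number, ruling out backtracking by conservation of flow, bounding the probability of an infinite trajectory by a convergent product, and using unexplored squares of $\bb Z^d$ as traps. Trapping a strongly reinforced walk in unexplored territory is also a standard device elsewhere; see for instance \cite[Section~5]{BRS}. The only results used without proof are two textbook facts, recalled in Section~\ref{sec:idea}.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:statements} contains the model, the theorem and an outline of the argument. Section~\ref{sec:finite} deals with walks of finite range, which settles the case of finite graphs. Section~\ref{sec:Zd} adds the one observation needed for $\bb Z^d$.

\section{Statements}\label{sec:statements}

Let $G$ be a connected, locally finite, undirected graph without loops or multiple edges. We write $x\sim y$ for adjacent vertices, and $\bb N=\{0,1,2,\ldots\}$. The \textit{crossing numbers} of a nearest neighbour walk $(X_n)_{n\in\bb N}$ on $G$ are
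\begin{equation}\label{eq:crossing}
c_n(x,y)\;=\;\sum_{k=0}^{n-1}\Big(\one\big[(X_k,X_{k+1})=(x,y)\big]-\one\big[(X_k,X_{k+1})=(y,x)\big]\Big)\,,
\end{equation}
so that $c_n(x,y)=-c_n(y,x)$. Put $\mc G_n=\sigma(X_0,\ldots,X_n)$. The \textit{Ant RW} with parameter $\beta\in(0,\infty)$ starts at a fixed vertex and moves according to
\begin{equation}\label{eq:transitions}
\bb P(X_{n+1}=y\,|\,\mc G_n)\;=\;\frac{e^{\beta c_n(X_n,y)}}{\sum_{w\sim X_n}e^{\beta c_n(X_n,w)}}\,,\qquad y\sim X_n\,.
\end{equation}

A \textit{circuit} is a sequence $(u_0,\ldots,u_{\ell-1})$ of $\ell\geq 3$ distinct vertices with $u_0\sim u_1\sim\cdots\sim u_{\ell-1}\sim u_0$. The \textit{trapping event} $T$ is the event that, for some circuit $(u_0,\ldots,u_{\ell-1})$ and some $m\in\bb N$,
\[
X_{m+i}\;=\;u_{i \bmod \ell}\qquad\text{for all } i\geq 0\,.
\]
We prove the following result, which is the main theorem of \cite{EFR}.

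\begin{theorem}[Erhard, Franco and Reis]\label{thm:main}
Let $\beta\in(0,\infty)$, and suppose that either
\begin{enumerate}[a)]
\item $G$ is a finite connected graph that is not a tree, or
\item $G=\bb Z^d$ for some $d\geq 2$.
\end{enumerate}
Then the Ant RW on $G$ satisfies $\bb P(T)=1$.
\end{theorem}

\subsection{Idea of the proof}\label{sec:idea}
Our traps, called \textit{mills}, are finite sets in which every vertex has a designated exit of maximal weight leading back into the set, no two of these exits being opposite to each other. The walk follows a mill forever with a probability that is bounded below in terms of the size of the mill. By a zero-one law, it is then enough that the walk stands in a mill of bounded size infinitely often. If its range is finite, the edges with positive crossing number provide such mills. If its range is infinite, each newly reached unit square is one.

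The two facts that we quote are the following.
\begin{itemize}
\item \textit{L\'evy's zero-one law} \cite[Section~14.2]{Williams}. For every event $B$ in $\sigma(X_0,X_1,\ldots)$, almost surely $\bb P(B\,|\,\mc G_n)\to\one_B$.
\item \textit{Recurrence or transience} \cite[Section~1.5]{Norris}. An irreducible Markov chain on a countable set either almost surely visits every state, or almost surely visits each state only finitely often. In both cases, if there are infinitely many states, it almost surely visits infinitely many of them.
\end{itemize}

\subsection{Open problems}
It is conjectured in \cite{EFR} that on every infinite graph the walk almost surely is trapped or tends to infinity. We do not settle this. By Remark~\ref{rem:general}, what remains to be excluded on graphs other than trees is a walk that has infinite range and yet returns to some vertex infinitely often.

\section{Proof of Theorem~\ref{thm:main} in the finite graph case}\label{sec:finite}

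In this section $G$ is any connected graph, finite or infinite, which is not a tree and whose degrees are at most $D<\infty$. We write $R=\{X_n:n\in\bb N\}$ for the range of the walk.

\begin{definition}
A \textit{mill at time $n$} is a map $f:A\to A$, where $A$ is a finite set of vertices containing $X_n$, such that for every $u\in A$:
\begin{enumerate}[(i)]
\item $f(u)\sim u$ and $c_n(u,f(u))=\max_{w\sim u}c_n(u,w)$;
\item $f(f(u))\neq u$.
\end{enumerate}
We denote by $L_n$ the least value of $|A|$ over all mills at time $n$, with $L_n=\infty$ if there is none.
\end{definition}

Condition (i) says that $(u,f(u))$ is a \textit{good edge} in the sense of \cite{EFR}. Note that $L_n$ is a function of $X_0,\ldots,X_n$.

\begin{lemma}\label{lem:trap}
Almost surely, if $\liminf_n L_n<\infty$, then $T$ occurs.
\end{lemma}

\begin{lemma}\label{lem:mills}
Almost surely, if $R$ is finite, then $L_n\leq |R|$ for infinitely many $n$.
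\end{lemma}

On a finite graph $R$ is finite, so item a) of Theorem~\ref{thm:main} follows from the two lemmas. We now prove them.

\subsection{Proof of Lemma~\ref{lem:trap}}
Condition on $X_0,\ldots,X_n$, and suppose that $f:A\to A$ is a mill at time $n$. The orbit $y_0=X_n$, $y_{j+1}=f(y_j)$ stays in the finite set $A$, so it enters a cycle of $f$. By (i) and (ii) this cycle has length at least three and is a circuit. Hence $T$ occurs if $X_{n+j}=y_j$ for all $j$.

Suppose that the walk has followed the orbit up to time $n+j$. Let $u=y_j$, and let $k$ be the number of indices $i<j$ with $y_i=u$. Since time $n$ the walk has left $u$ exactly $k$ times, always towards $f(u)$, and by (ii) it has never jumped from $f(u)$ to $u$. Therefore, for every neighbour $w\neq f(u)$ of $u$,
\[
c_{n+j}(u,w)\;\leq\;c_n(u,w)\;\leq\;c_n(u,f(u))\;=\;c_{n+j}(u,f(u))-k\,.
\]
By \eqref{eq:transitions}, the next step goes to $f(u)$ with probability at least $(1+De^{-\beta k})^{-1}$. Different values of $j$ give different pairs $(u,k)\in A\times\bb N$. Multiplying over $j$, we get
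\begin{equation}\label{eq:bound}
\bb P(T\,|\,\mc G_n)\;\geq\;q^{|A|}\,,\qquad\text{where}\quad q\;=\;\prod_{k=0}^\infty\frac{1}{1+De^{-\beta k}}\,,
\end{equation}
and $q>0$ because $\sum_k e^{-\beta k}<\infty$. So on the event $\{\liminf_n L_n<\infty\}$ the sequence $\bb P(T\,|\,\mc G_n)$ does not tend to zero. By L\'evy's zero-one law it tends to $\one_T$ almost surely, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:mills}}
The pair $(X_n,c_n)$ is a Markov chain on the countable set of states that can be reached from $(X_0,0)$. It is irreducible, because after any step the reverse step has positive probability and restores the previous state. It has infinitely many states, because the walk can go to a circuit and run around it any number of times. Hence it almost surely visits infinitely many states.

Consider a trajectory which does so and has finite range. Only finitely many edges are ever crossed, so the crossing numbers of one of them are unbounded. By antisymmetry we can orient this edge as $(x,y)$ so that $\sup_n c_n(x,y)=\infty$. Now $c_n(x,y)$ increases only by one at a time, and only when the walk jumps from $x$ to $y$. Thus there are infinitely many $n$ with
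\[
X_n=x\qquad\text{and}\qquad c_n(x,y)>0\,.
\]

Fix such an $n$ and let
\[
A\;=\;\{u\,:\,c_n(u,w)>0\text{ for some }w\sim u\}\,,
\]
so that $X_n\in A\subset R$. For each $u\in A$ choose $f(u)$ as in (i). It remains to check that $f$ maps $A$ into $A$ and satisfies (ii).

Let $u\in A$ and $v=f(u)$, so that $c_n(v,u)=-c_n(u,v)<0$. If $v=X_n$, then $v\in A$. If $v\neq X_n$, then by time $n$ every arrival at $v$ has been followed by a departure, and \eqref{eq:crossing} gives
\[
\sum_{w\sim v}c_n(v,w)\;\geq\;0\,.
\]
The term $w=u$ is negative, so another term is positive, and again $v\in A$. Finally, $c_n(v,f(v))>0>c_n(v,u)$ shows that $f(v)\neq u$. Thus $f$ is a mill at time $n$, and $L_n\leq|R|$. \qed

\section{Proof of Theorem~\ref{thm:main} in the \texorpdfstring{$\bb Z^d$}{Zd} case}\label{sec:Zd}

Both lemmas apply to $\bb Z^d$, $d\geq 2$. It therefore suffices to show that $L_n\leq 4$ infinitely often along every trajectory with infinite range.

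Every vertex is a corner of a unit square, so such a trajectory meets infinitely many unit squares. Let $A$ be the set of the four corners of one of them, and let $n$ be the first time at which $X_n\in A$. None of the first $n$ steps starts in $A$. Hence $c_n(u,w)\leq 0$ for all $u\in A$ and $w\sim u$, with equality if $w\in A$. The map that sends each corner to the next one around the square is thus a mill at time $n$. A vertex belongs to only finitely many unit squares, so infinitely many different times $n$ arise in this way. This proves item b). \qed

\begin{remark}\label{rem:general}
It is noted in \cite{EFR} that the proof given there can be adapted to other lattices. The argument above applies, with circuits in place of squares, to every connected graph of bounded degree in which each vertex lies on a circuit of length at most some fixed $\ell$. In particular, $\bb P(T)=1$ on every connected, locally finite, vertex-transitive graph other than a tree.

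Moreover, in \eqref{eq:bound} the number $D$ only has to bound the degrees of the vertices of $A$, and the mills in the proof of Lemma~\ref{lem:mills} lie inside $R$. So on every connected, locally finite graph other than a tree, the walk almost surely is trapped or has infinite range.
\end{remark}

\end{document}
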